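\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\vol{\operatorname{vol}}
\let\epsilon\varepsilon
\let\phi=\varphi
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Epsilon multiplicity and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{epsilon multiplicity, local cohomology, volume, undecidability, period}
\subjclass[2020]{13H15, 13D45, 14C20, 03D35}

\begin{abstract}
We show that no algorithm decides whether two homogeneous ideals $J\subset I$ in a polynomial ring over $\QQ$ have the same epsilon multiplicity, even when the number of variables is fixed. Positivity of the epsilon multiplicity is detected by the analytic spread. We show that the corresponding positivity for higher local cohomology of powers is undecidable. We also show that a positive integer multiple of Euler's constant is the difference of two epsilon multiplicities.
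\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a $d$-dimensional local or graded Noetherian ring with maximal (homogeneous) ideal $m_R$. Ulrich and Validashti \cite{UV} attach to an arbitrary ideal $I$ of $R$ its epsilon multiplicity
$$
\epsilon(I)=d!\limsup_n\frac{\lambda(H^0_{m_R}(R/I^n))}{n^d}.
$$
It is the Hilbert--Samuel multiplicity if $I$ is $m_R$-primary, and it is a limit if $R$ is analytically unramified \cite[Corollary 6.3]{C2}. Its two basic properties are as follows.

\begin{Theorem}[{\cite[Theorems 2.3 and 4.4]{UV}}]\label{ThmUV}
Let $J\subset I$ be proper ideals of a regular local ring $R$.
\begin{enumerate}
\item $\epsilon(I)>0$ if and only if the analytic spread of $I$ is $\dim R$.
\item $\epsilon(I_{\mathfrak p})=\epsilon(J_{\mathfrak p})$ for all primes $\mathfrak p$ if and only if $\overline I=\overline J$.
\end{enumerate}
\end{Theorem}

Cutkosky and Sarkar \cite{CS} extend (1) to $\QQ$-divisorial filtrations of a large class of excellent domains, and (2) to inclusions of filtrations in which the smaller one is $s$-divisorial.

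For ideals in a polynomial ring over $\QQ$, both criteria of Theorem \ref{ThmUV} can be tested by a finite computation. The number $\epsilon(I)$ itself is much less accessible. It is rational for monomial ideals \cite{HPV} and is given by an explicit integral for determinantal ideals \cite{JMV}, but it can be irrational \cite{CHST}. Recent work expresses it as a limit of other multiplicities \cite{C3}, \cite{Sa}, or estimates it \cite{DT}. One would like a procedure which returns $\epsilon(I)$ in a form that allows two values to be compared. Our main theorem is that no such procedure exists.

\begin{Theorem}\label{ThmA}
There is an algorithm which takes a polynomial $p$ with integer coefficients and returns homogeneous ideals $J\subset I$ in a polynomial ring over $\QQ$ such that
$$
\epsilon(I)=\epsilon(J)\quad\mbox{if and only if}\quad p\mbox{ has no integer zero.}
$$
Further, there is an integer $d$ such that no algorithm decides whether $\epsilon(I)=\epsilon(J)$ for homogeneous ideals $J\subset I$ of $\QQ[x_1,\ldots,x_d]$.
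\end{Theorem}

Thus equality of epsilon multiplicities at all primes is decidable, while equality at the maximal ideal alone is not.

We next consider the analogue of Theorem \ref{ThmUV} (1) for higher local cohomology. Dao and Monta\~no \cite[Question 1.1]{DM} ask when the lengths of the modules $H^i_{m_R}(R/I^n)$ grow like $n^d$, and they give sufficient conditions. We show that there is no effective criterion in general.

\begin{Theorem}\label{ThmB}
There are integers $d$ and $i$ with the following property. Let $P=\QQ[x_1,\ldots,x_d]$, and consider the homogeneous ideals $I$ for which every $H^i_{m_P}(P/I^n)$ has finite length and the limit
$$
\epsilon^i(I)=d!\lim_{n\to\infty}\frac{\lambda(H^i_{m_P}(P/I^n))}{n^d}
$$
exists and is finite. No algorithm decides, for such $I$, whether $\epsilon^i(I)>0$.
\end{Theorem}

The same method gives information about which numbers occur. K\"uronya, Lozovanu and Maclean \cite{KLM} found transcendental volumes of line bundles, and raised the question of how volumes are related to periods in the sense of Kontsevich and Zagier \cite{KZ}. Euler's constant $\gamma$ is expected not to be a period \cite{KZ}.

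\begin{Theorem}\label{ThmC}
There are homogeneous ideals $I$ and $J$ in a polynomial ring over $\QQ$ and a positive integer $N$ such that $\epsilon(I)-\epsilon(J)=N\gamma$. In particular, if all epsilon multiplicities are periods, then $\gamma$ is a period.
\end{Theorem}

\begin{Corollary}\label{CorD}
No algorithm decides whether a given rational linear combination of volumes of line bundles on smooth projective varieties over $\QQ$ is zero. Euler's constant is such a linear combination.
\end{Corollary}

The proofs rest on an elliptic surface with a section of infinite order. Its volume function detects whether a real number is close to an integer. Products of these functions therefore detect integer solutions of equations, and we express their integrals by epsilon multiplicities.

Several ingredients come from earlier work. The use of split projective bundles goes back to Cutkosky \cite{C1}, and they are used to integrate volume functions in \cite{KLM}. The passage from divisors on a hypersurface to ideals in a polynomial ring appears in \cite{CHST}, for a quartic surface. Proposition \ref{PropTr} does this in general, by the substitution familiar from Tougeron's implicit function theorem. The piecewise polynomial nature of the volume on a surface is described in \cite{BKS}. Undecidable problems in algebraic geometry are surveyed in \cite{Po}. We also recall, without a precise reference, that Lesieutre has applied Hilbert's tenth problem to the existence of line bundles with prescribed cohomology.

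We do not estimate the integers $d$, and we do not determine whether the rationality of a single $\epsilon(I)$ is decidable.

\section{Notation}\label{SecNot}

All rings are algebras over $\QQ$, and $\lambda$ is dimension over $\QQ$. Polynomial rings have the standard grading. We write $t_+=\max(t,0)$ and $|u|=\sum u_j$.

A variety is smooth, projective and geometrically connected over $\QQ$. Positivity of divisors is understood after base change to $\CC$. We refer to \cite[Sections 2.2, 2.3 and 11.4]{La} for the volume of a real divisor on a variety $Y$ of dimension $n$. It is continuous, homogeneous of degree $n$, and positive exactly on big classes. On a surface it is the self-intersection of the positive part of the Zariski decomposition.

Let $D_k$ be divisors supported on a fixed finite set of prime divisors. If $D_k/k$ is bounded, then $h^0(D_k)=O(k^n)$. If $D_k/k\to D$, then
\begin{equation}\label{eqLim}
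\lim_{k\to\infty}n!\,h^0(Y,D_k)/k^n=\vol(D).
\end{equation}
This follows by enclosing $D_k$ between multiples of rational divisors close to $D$. By the K\"unneth formula,
\begin{equation}\label{eqProd}
\vol(D\boxtimes D')=\binom{n+n'}{n}\vol(D)\vol(D')
\end{equation}
on a product of varieties of dimensions $n$ and $n'$.

Our constructions use only effective operations: computing sections of a line bundle, testing very ampleness, normalization, Noether normalization and elimination (see \cite{V}). When a sufficiently large integer or a suitable rational basis is needed, it is found by a finite search.

By introducing a new unknown for each sum and product, and using $2bc=(b+c)^2-b^2-c^2$, any Diophantine equation is converted into an equivalent system
\begin{equation}\label{eqSys}
L_j(n_1,\ldots,n_m,n_1^2,\ldots,n_m^2)=c_j\qquad(1\le j\le s)
\end{equation}
in integers $n_i$. Here the $L_j$ are nonzero linear forms with integer coefficients, and $c_j\in\ZZ$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is a polynomial $p(k,n)$ such that the set of $k\in\NN$ for which $p(k,n)=0$ has an integer solution is not recursive. Hence there are fixed $m$ and $s$ for which solvability of (\ref{eqSys}) is undecidable.

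\section{Epsilon multiplicity under passage to a polynomial ring}

In this section we move ideals from singular rings to polynomial rings, keeping exact control of the local cohomology of their powers.

\begin{Proposition}\label{PropTr}
Let $A=\QQ[x_1,\ldots,x_d]$ with $d\ge2$, and let $P=A[z]$. Suppose that $f\in P$ is a squarefree form of positive degree which is monic in $z$. Let $K$ be a homogeneous ideal in the normalization $\overline R$ of $R=P/(f)$. Then there is a homogeneous ideal $I\subset P$ such that
\begin{equation}\label{eqTr}
H^i_{m_P}(P/I^n)\cong\bigoplus_{k=1}^nH^{i+1}_{m_A}(K^k)
\end{equation}
as $A$-modules, for all $n\ge1$ and $0\le i\le d-2$.
\end{Proposition}

\begin{proof}
Write $\bar g$ for the image in $R$ of $g\in P$. Let $h=\partial f/\partial z$. Then $\bar h$ is a nonzerodivisor and $\bar h\overline R\subset R$ \cite[Section 12.1]{HS}. So $J=\bar hK$ is an ideal of $R$, and $J^k\cong K^k$ for all $k$. Let $\tilde J\subset P$ be generated by homogeneous lifts of generators of $J$. Set
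$$
I=(f)+h^2\tilde J\qquad\mbox{and}\qquad Q=(f,h^2).
$$

Fix $n$ and let $T=R[v]/(v^n)$. Define an $A$-algebra homomorphism $\phi:P\to T$ by $\phi(z)=\bar z+\bar hv$. By Taylor's formula,
$$
\phi(f)=\bar h^2v\,e_1\qquad\mbox{and}\qquad\phi(h)=\bar h\,e_2,
$$
where $e_1\equiv e_2\equiv1$ modulo $v$. Thus $\psi=\bar h^{-2n}\phi$ is an $A$-linear map $Q^n\to T$, and
\begin{equation}\label{eqLead}
\psi(gf^jh^{2(n-j)})\equiv\bar g\,v^j\pmod{v^{j+1}}\qquad(g\in P,\ 0\le j\le n).
\end{equation}
For $j<n$, the quotient $f^jQ^{n-j}/f^{j+1}Q^{n-j-1}$ is a cyclic $R$-module generated by $f^jh^{2(n-j)}$. By (\ref{eqLead}), $\psi$ maps it bijectively to $v^jT/v^{j+1}T\cong R$. So $\psi$ induces an isomorphism $Q^n/(f^n)\cong T$.

Since $\phi(I)\subset\bar h^2(J,v)T$, we have
$$
\psi(I^n)\subset(J,v)^nT=\bigoplus_{j<n}J^{n-j}v^j.
$$
Taking $g\in\tilde J^{n-j}$ in (\ref{eqLead}) and removing lowest terms one at a time shows that this inclusion is an equality. Therefore
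$$
Q^n/I^n\cong\bigoplus_{k=1}^nR/J^k
$$
as $A$-modules.

For a module killed by a power of $f$, local cohomology at $m_P$ agrees with local cohomology at $m_A$. As $f$ and $h$ are coprime, $P/Q^n$ is zero or Cohen--Macaulay of dimension $d-1$. The ring $R$ is Cohen--Macaulay of dimension $d$. So for $i\le d-2$,
$$
H^i_{m_P}(P/I^n)\cong H^i_{m_A}(Q^n/I^n)\cong\bigoplus_{k=1}^nH^i_{m_A}(R/J^k)\cong\bigoplus_{k=1}^nH^{i+1}_{m_A}(J^k).\qedhere
$$
\end{proof}

\begin{Corollary}\label{CorTr}
Let $d\ge2$.
\begin{enumerate}
\item Let $R=\bigoplus_tH^0(X,tH)$, where $H$ is very ample on a variety $X$ of dimension $d-1$, and let $K\subset R$ be a homogeneous ideal. There is a homogeneous ideal $I$ in a polynomial ring in $d+1$ variables for which (\ref{eqTr}) holds and $\epsilon(I)=\epsilon(K)$.
\item Let $I_1,\ldots,I_q$ be homogeneous ideals in polynomial rings, each in at least $2$ and at most $d$ variables. There is a homogeneous ideal $I$ in a polynomial ring in $d+1$ variables with $\epsilon(I)=\sum_j\epsilon(I_j)$.
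\end{enumerate}
\end{Corollary}

\begin{proof}
In Proposition \ref{PropTr} the ring $\overline R$ has depth at least two, so $H^1_{m_A}(K^k)\cong H^0_{m_A}(\overline R/K^k)$. If the lengths of these modules are $ck^d/d!+o(k^d)$, then (\ref{eqTr}) gives $\epsilon(I)=c$.

(1) Choose $x_1,\ldots,x_d\in R_1$ such that $R$ is finite over $A=\QQ[x_1,\ldots,x_d]$. Choose a further element of $R_1$ which generates the extension of quotient fields, and let $f$ be its minimal polynomial. Since $R$ is normal, it is the normalization of $A[z]/(f)$, and the proposition applies.

(2) The case $f=z$ adds a variable without changing the epsilon multiplicity. So we may assume that all $I_j$ are ideals of $A$. Now take $f=\prod_{j=1}^q(z-jx_1)$. Then $\overline R=A^q$, and we take $K=I_1\times\cdots\times I_q$.
\end{proof}

\section{Volumes and epsilon multiplicity}\label{SecVol}

Let $Y$ be a variety of dimension $n\ge1$, and let $A_1,\ldots,A_r$ be very ample divisors on $Y$, with $r\ge2$. Write $uA=\sum u_jA_j$. Let $D_0$ be a divisor, and let $T$ be a positive integer such that every $D_0+TA_j$ is base point free. Put
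$$
\Delta_T=\{u\in\RR_{\ge0}^r\mid|u|\le T\}.
$$

Let $\pi:X=\PP(\bigoplus_j\OO_Y(A_j))\to Y$ be the projective bundle, with tautological divisor $H$. Then $H$ is very ample, and $L=TH+\pi^*D_0$ is base point free. The ring $R=\bigoplus_tH^0(X,tH)$ has dimension $d=n+r$. Choose an integer $e$ and a nonzero section $\sigma\in H^0(X,eH-L)$. Let $K\subset R$ be the ideal generated by $\sigma H^0(X,L)$. The sheaf associated to $K^k$ is isomorphic to $\OO_X(kL-keH)$.

\begin{Proposition}\label{PropInt}
With this notation,
$$
\epsilon(K)=\frac{d!}{n!}\int_{\Delta_T}\vol(D_0+uA)\,du.
$$
\end{Proposition}

\begin{proof}
The saturation of $K^k$ is $\sigma^k\bigoplus_{j\in\ZZ}H^0(X,kL+jH)$, and $K^k$ lies in the part with $j\ge0$.

We first show that this part is negligible. Let $B=\bigoplus_{k,j\ge0}H^0(X,kL+jH)$, and let $B'$ be the subalgebra generated by $R$ and $H^0(X,L)$. As $L$ and $H$ are base point free, $B$ is a finite $B'$-module. Every element of $B/B'$ is killed by a power of $m_R$, so a single power of $m_R$ kills $B/B'$. Hence $B/B'$ vanishes for $j$ above a fixed bound. Its part of degree $k$ thus has length $O(k^{d-1})$.

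It follows that, up to $O(k^{d-1})$, the length of $H^0_{m_R}(R/K^k)$ is
$$
\sum_{j<0}h^0(X,kL+jH)=\sum_{u\in\NN^r,\ |u|<kT}h^0(Y,kD_0+uA).
$$
Divide by $k^d$ and apply (\ref{eqLim}) and dominated convergence.
\end{proof}

\begin{Theorem}\label{ThmInt}
Let $r\ge2$. For $1\le i\le p$, let $u\mapsto D_i(u)$ be an affine map, with rational coefficients, from $\RR^r$ to the real divisors on a variety $Y_i$ of positive dimension. Suppose that there is $u_0\in\QQ^r$ at which the linear parts of all the $D_i$ are ample. Let $\ell_1,\ldots,\ell_q$ be nonconstant affine functions on $\RR^r$ with rational coefficients.

Let $\Psi$ be a polynomial with rational coefficients in the functions $\vol(D_i(u))$ and $\ell_j(u)_+$, and suppose that $\Psi$ has compact support. Then there are a positive integer $N$ and homogeneous ideals $J\subset I$ in a polynomial ring such that
$$
\epsilon(I)-\epsilon(J)=N\int_{\RR^r}\Psi(u)\,du.
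$$
The ideals can be computed from these data and a bound for the support. The number of variables can be taken to depend only on $r$, the dimensions of the $Y_i$ and the degree of the polynomial.
\end{Theorem}

Since $t=t_+-(-t)_+$, ordinary polynomials in $u$ may also be used in forming $\Psi$.

\begin{proof}
After perturbing $u_0$, we may assume that the linear part of no $\ell_j$ vanishes at $u_0$. Choose a basis of $\QQ^r$ whose members are close to $u_0$. Use it to introduce new coordinates, and translate them so that the support of $\Psi$ lies in $\RR^r_{\ge0}$. This multiplies the integral by a positive rational number. The linear part of each $D_i$ is now ample at each coordinate vector. The $r$ linear coefficients of each $\ell_j$ are either all positive or all negative.

Let $\mathcal A$ be the $\QQ$-span of the functions $\vol(D_0+uA)$ on $\RR_{\ge0}^r$, where $D_0$ is a rational divisor and $A_1,\ldots,A_r$ are ample rational divisors on some variety. By (\ref{eqProd}), $\mathcal A$ is closed under products. Using $\PP^1$, we see that $\ell_+\in\mathcal A$ if the linear coefficients of $\ell$ are positive. Every rational affine function is a difference of two with all coefficients positive, so it lies in $\mathcal A$. If the linear coefficients of $\ell$ are negative, then $\ell_+=\ell+(-\ell)_+\in\mathcal A$. Thus $\Psi\in\mathcal A$. The dimensions of the varieties needed are bounded in terms of the degree and the $\dim Y_i$.

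Write $\Psi$ as a linear combination of such functions. Choose $T$ so large that $\Delta_T$ contains the support of $\Psi$, and all the divisors $D_0+TA_j$ which occur are ample. By homogeneity, we may multiply $D_0$ and the $A_j$ by a common integer. So we may assume that $D_0$ is integral and that the $A_j$ and $D_0+TA_j$ are very ample. Then $\int\Psi$ is a rational linear combination of the integrals
\begin{equation}\label{eqTerm}
\int_{\Delta_T}\vol(D_0+uA)\,du.
\end{equation}
By Proposition \ref{PropInt} and Corollary \ref{CorTr} (1), it is a rational linear combination of epsilon multiplicities of homogeneous ideals in polynomial rings.

Clear denominators, and apply Corollary \ref{CorTr} (2) separately to the positive and the negative terms. (An empty sum is represented by a principal ideal.) We obtain nonzero ideals $I$ and $J_0$, in one polynomial ring $P$ of the required dimension, with $\epsilon(I)-\epsilon(J_0)=N\int\Psi$. Finally, take a nonzero form $g\in I$ and put $J=gJ_0\subset I$. Since $H^0_{m_P}(P/J^n)\cong H^1_{m_P}(J^n)$ and $J^n\cong J_0^n$, we have $\epsilon(J)=\epsilon(J_0)$.
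\end{proof}

\section{Divisors on an elliptic surface}

Let $S\to\PP^1$ be the rational elliptic surface with Weierstrass equation
$$
Y^2=X^3+t^6+1.
$$
The polynomial $t^6+1$ has six simple roots. So the Weierstrass model is smooth, and all its fibers are geometrically integral. Let $F$ be a fiber. The zero section $C_0$ satisfies $C_0^2=-1$, and it is disjoint from the section $C_1$ given by $(X,Y)=(-1,t^3)$.

For $n\in\ZZ$, let $C_n$ be the $n$-th multiple of $C_1$ in the group law. Translation by $C_1$ is an automorphism of $S$. Hence
$$
C_n^2=-1,\qquad C_n\cdot C_{n+1}=0,\qquad C_n\cdot F=1.
$$
Put $G=C_1-C_0-F$, so that $G^2=-2$ and $G\cdot C_0=G\cdot F=0$. The divisors $C_n$ and $C_0+nG$ are linearly equivalent on the generic fiber, so their classes differ by a multiple of $F$. Comparing self-intersections gives
\begin{equation}\label{eqCn}
C_n\sim C_0+nG+n^2F.
\end{equation}

For $(a,x,y)\in\RR^3$ let $D(a,x,y)=aC_0+xG+yF$. Its self-intersection is $2ay-2x^2-a^2$. Define
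$$
V(a,x,y)=\vol(D(a,x,y)),\qquad\delta(a,x,y)=V(a,x,y)-(2ay-2x^2-a^2).
$$

\begin{Lemma}\label{LemS}
Suppose that $a>0$. Let $\xi=x/a$, and let $\rho$ be the distance from $\xi$ to the nearest integer. Put $b=y/a-\xi^2$ and $\alpha=b-\rho(1-\rho)$.
\begin{enumerate}
\item $V(a,x,y)>0$ if and only if $\alpha>0$. In this case
$$
V(a,x,y)=a^2\left(2b-1+(1-\rho-\alpha)_+^2+(\rho-\alpha)_+^2\right).
$$
\item $\delta(a,x,y)\ge0$, and $\delta(a,x,y)>0$ if and only if $b<1-\rho^2$.
\item If $b>1$, then $D(a,x,y)$ is ample.
\end{enumerate}
\end{Lemma}

\begin{proof}
By homogeneity we may take $a=1$. Write $\xi=(1-\rho)n+\rho n'$ with $n,n'$ consecutive integers. Then $(1-\rho)n^2+\rho n'^2=\xi^2+\rho(1-\rho)$. By (\ref{eqCn}), $D=D(1,x,y)$ is numerically equivalent to
$$
\alpha F+(1-\rho)C_n+\rho C_{n'}.
$$

The divisor $F+C_n+C_{n'}$ is nef and not numerically trivial, and its intersection with $D$ is $2\alpha$. So if $\alpha\le0$, then $D$ is not big. In that case $b\le1/4$ and $\delta=1-2b>0$, in agreement with (2).

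Suppose that $\alpha>0$. Let $\mu=\min(\alpha,1-\rho)$ and $\mu'=\min(\alpha,\rho)$. The effective divisor $D_+=\alpha F+\mu C_n+\mu'C_{n'}$ meets each of its components nonnegatively, so it is nef. It is orthogonal to
$$
D_-=(1-\rho-\alpha)_+C_n+(\rho-\alpha)_+C_{n'}.
$$
Thus $D_++D_-$ is the Zariski decomposition, and
$$
V=D_+^2=\mu(2\alpha-\mu)+\mu'(2\alpha-\mu')>0.
$$
We also have $D_+^2=D^2-D_-^2$, which is the formula in (1). Hence $\delta=-D_-^2$ is nonnegative. It is positive exactly when $\alpha<1-\rho$, that is, when $b<1-\rho^2$.

If $b>1$, then $\alpha>1-\rho$, so $D$ is positive on $C_n$, $C_{n'}$ and the fibers. Every other curve meets $F$ positively, so $D$ is positive on it as well. Since $D^2>0$, the Nakai criterion gives (3).
\end{proof}

\section{Diophantine equations and epsilon multiplicity}\label{SecDio}

In this section we prove Theorem \ref{ThmA}. Fix a system (\ref{eqSys}). Let $C$ be $12$ times the largest sum of the absolute values of the coefficients of one of the $L_j$. On $\RR^{2m+2}$ take coordinates
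$$
u=(a,\eta,x_1,\ldots,x_m,y_1,\ldots,y_m),
$$
and define linear forms
$$
z=C\Big(a+\sum_iy_i\Big),\qquad\Lambda_j=L_j(x_1,\ldots,x_m,y_1,\ldots,y_m)-c_ja.
$$
Let $U$ be the open cone defined by the following conditions, for all $i$ and $j$.
\begin{enumerate}
\item[(a)] $0<\eta<a$ and $-a<2\Lambda_j<a$.
\item[(b)] $V(a,x_i,y_i)>0$.
\item[(c)] $\delta(a,x_i,y_i+a-\eta)>0$ and $\delta(\eta,a,z)>0$.
\end{enumerate}
By Lemma \ref{LemS} (3), all the divisors occurring in (b) and (c) are ample at
$$
u_0=(1,1,0,\ldots,0,2,\ldots,2).
$$

\begin{Proposition}\label{PropU}
The cone $U$ is nonempty if and only if (\ref{eqSys}) has a solution in integers.
\end{Proposition}

\begin{proof}
As $U$ is a cone, it suffices to consider points with $a=1$ and $0<\eta<1$. Let $n_i$ be an integer nearest to $x_i$, and let $\rho_i=|x_i-n_i|$. By Lemma \ref{LemS}, condition (b) and the first part of (c) together say that
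\begin{equation}\label{eqNear}
\rho_i-\rho_i^2<y_i-x_i^2<\eta-\rho_i^2.
\end{equation}
By Lemma \ref{LemS} (2), the condition $\delta(\eta,1,z)>0$ implies $z/\eta-1/\eta^2<1$, and so $\eta z<2$. Conversely, it holds if $\eta z\le1$.

Suppose that $u\in U$. From (\ref{eqNear}) we get $\rho_i<\eta$ and $0<y_i-x_i^2<\eta$. Therefore
$$
|y_i-n_i^2|\le\eta+\eta(2|x_i|+\eta)\le\eta(3+x_i^2)\le3\eta z/C<6/C.
$$
Also $|x_i-n_i|<\eta\le\eta z/C<6/C$. By the choice of $C$, the values of $L_j$ at $(n_i,n_i^2)_i$ and at $(x_i,y_i)_i$ differ by at most $1/2$. By (a), the second value differs from $c_j$ by less than $1/2$. The first value is an integer, so it equals $c_j$.

Conversely, given a solution $(n_i)$, take $x_i=n_i$ and $y_i=n_i^2+\eta/2$. Then (\ref{eqNear}) holds. For small $\eta>0$, condition (a) holds and $\eta z\le1$. So this point lies in $U$.
\end{proof}

We now prove Theorem \ref{ThmA}. Write $u_1,\ldots,u_{2m+2}$ for the coordinates of $u$, and define
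\begin{align*}
\Psi={}&\eta_+\,(a-\eta)_+\,\delta(\eta,a,z)\prod_{i=1}^mV(a,x_i,y_i)\,\delta(a,x_i,y_i+a-\eta)\\
&\times\prod_{j=1}^s(a-2\Lambda_j)_+(a+2\Lambda_j)_+\prod_{k=1}^{2m+2}(1-u_k)_+(1+u_k)_+.
\end{align*}
The first two factors vanish unless $0<\eta<a$. So $\Psi\ge0$ by Lemma \ref{LemS} (2). The function $\Psi$ is continuous, and it is positive exactly on the intersection of the cone $U$ with the open cube $(-1,1)^{2m+2}$. By Proposition \ref{PropU},
$$
\int\Psi=0\quad\mbox{if and only if (\ref{eqSys}) has no solution.}
$$

Theorem \ref{ThmInt} applies to $\Psi$, with the vector $u_0$ above. It produces ideals $J\subset I$ with $\epsilon(I)-\epsilon(J)=N\int\Psi$ and $N>0$. This proves the first statement. The number of variables depends only on $m$ and $s$, so the second statement follows from the last paragraph of Section \ref{SecNot}.\qed

\section{Positivity for higher local cohomology}

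In this section we prove Theorem \ref{ThmB}. We keep the notation of Section \ref{SecDio}.

For a real divisor $D$ on a variety of dimension $n$, write $\hat h^j(D)=\lim h^j(D_k)/k^n$, where $D_k/k\to D$ as in (\ref{eqLim}). On $S$ these limits exist, by (\ref{eqLim}), Serre duality and Riemann--Roch:
$$
2\hat h^0(D)=\vol(D),\quad2\hat h^2(D)=\vol(-D),\quad2\hat h^1(D)=\vol(D)+\vol(-D)-D^2.
$$
If $D=D(a,x,y)$ with $a>0$, then $-D\cdot F<0$. So $\hat h^2(D)=0$ and $2\hat h^1(D)=\delta(a,x,y)$. On $\PP^N$, a divisor of degree $t$ has $\hat h^0>0$ exactly when $t>0$, and $\hat h^N>0$ exactly when $t<0$. Its other $\hat h^j$ vanish.

By the K\"unneth formula, the limits also exist on products of these varieties, and they are continuous in $D$. On such a product of dimension $n$, we have $h^j(D_k)=O(k^n)$ whenever $D_k/k$ is bounded.

We will describe $U$ by the nonvanishing of a single $\hat h^i$. First we rewrite condition (b). Fix an open simplicial rational cone $\Gamma\subset\RR^3$ on which $D(a,x,y)$ is ample. Bigness is an open condition, and it is preserved by adding an ample class. So $V(a,x_i,y_i)>0$ if and only if there is $w_i\in\RR^3$ such that
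$$
V(-w_i)>0\qquad\mbox{and}\qquad(a,x_i,y_i)+w_i\in\Gamma.
$$
Adjoin $w_1,\ldots,w_m$ to the coordinates. We obtain an open cone $U'\subset\RR^r$, with $r=5m+2$, which is nonempty if and only if $U$ is. It is defined by the $m+1$ conditions (c), the $m$ conditions $V(-w_i)>0$, and linear inequalities $\ell_1>0,\ldots,\ell_q>0$. The linear inequalities include $0<\eta<a$, and $q=2+2s+3m$.

Extend $u_0$ by $w_i=(1,0,2)$, and perturb it to a rational vector at which no $\ell_j$ vanishes. Let $e_j=\pm1$ be the sign of $\ell_j(u_0)$. Put $M=4m+3$ and $N_j=2^jM$, and let
$$
Y=S^{m+1}\times S^m\times\prod_{j=1}^q\PP^{N_j}.
$$
Define a divisor $E(u)$ on $Y$, linear in $u\in\RR^r$, by giving its components. On $S^{m+1}$ they are the divisors in (c). On $S^m$ they are the $D(w_i)$. On $\PP^{N_j}$ the component is $e_j\ell_j(u)$ times a hyperplane. Then $E(u_0)$ is ample. Set
$$
i=(m+1)+2m+\sum_{e_j=-1}N_j,
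$$
and note that $1\le i<n=\dim Y$.

\begin{Lemma}\label{LemK}
We have $\hat h^i(E(u))>0$ if and only if $u\in U'$.
\end{Lemma}

\begin{proof}
Consider a nonzero term of total degree $i$ in the K\"unneth formula. The surface factors contribute a degree less than $M$, and $\PP^{N_j}$ contributes $0$ or $2^jM$. By uniqueness of binary expansions, $\PP^{N_j}$ contributes $N_j$ exactly when $e_j=-1$. The surfaces then contribute $(m+1)+2m$.

It follows that $\ell_j(u)>0$ for all $j$. In particular $0<\eta<a$, so $\hat h^2$ vanishes on each of the first $m+1$ surfaces. Each of these must therefore contribute degree $1$, and each of the other $m$ surfaces degree $2$. So only one term can be nonzero, and it is positive exactly when $u\in U'$.
\end{proof}

Choose a basis of $\QQ^r$ close to $u_0$, and scale it so that its images $A_1,\ldots,A_r$ under $E$ are very ample integral divisors. Put $D_0=-\sum_jA_j$, and construct $X$, $R$ and $K$ as in Section \ref{SecVol}. Since $i\ge1$,
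$$
H^{i+1}_{m_R}(K^k)\cong\bigoplus_{t\in\ZZ}H^i(X,kL+tH).
$$
By the cohomology of a projective bundle, the right side is
$$
\bigoplus_{v\in\NN^r}H^i(Y,kD_0+vA)\ \oplus\bigoplus_{v\in\ZZ_{<0}^r}H^{i-r+1}(Y,kD_0+vA).
$$
The divisors in the second sum are negatives of ample divisors, and $i-r+1<n$. So the second sum is zero, by Kodaira vanishing. Again by Kodaira vanishing, there is a constant $c$ such that the terms of the first sum are zero for $|v|\ge ck$. Thus $H^{i+1}_{m_R}(K^k)$ has finite length, and by dominated convergence
$$
\lim_{k\to\infty}\frac{\lambda(H^{i+1}_{m_R}(K^k))}{k^{n+r}}=\int_{\RR^r_{\ge0}}\hat h^i(D_0+vA)\,dv<\infty.
$$
The divisors $D_0+vA$ with $v\in\RR^r_{\ge0}$ include $E(u)$ for all $u$ near the origin. Since $U'$ is an open cone, Lemma \ref{LemK} shows that the integral is positive if and only if $U'\neq\emptyset$.

We have $i\le\dim R-2$. So Corollary \ref{CorTr} (1) and (\ref{eqTr}) give a homogeneous ideal $I$, in $d=n+r+1$ variables, which belongs to the class described in Theorem \ref{ThmB}. By Proposition \ref{PropU}, $\epsilon^i(I)>0$ if and only if (\ref{eqSys}) has a solution.

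Now fix $m$ and $s$ for which (\ref{eqSys}) is undecidable. Then $d$ is fixed, and $i$ is a computable function of the system which takes finitely many values. If positivity of $\epsilon^i$ were decidable for each of these values, then (\ref{eqSys}) would be decidable. This proves Theorem \ref{ThmB}.\qed

\section{Euler's constant and epsilon multiplicity}

In this section we prove Theorem \ref{ThmC} and Corollary \ref{CorD}. Let $\mathcal E$ be the $\QQ$-span of the numbers $\int\Psi$, for all $\Psi$ as in Theorem \ref{ThmInt}. It contains $\QQ$. By Theorem \ref{ThmInt} and Corollary \ref{CorTr} (2), every element of $\mathcal E$ has a positive integer multiple of the form $\epsilon(I)-\epsilon(J)$. So for Theorem \ref{ThmC} it suffices to show that $\gamma\in\mathcal E$.

Take the square of an elliptic curve over $\QQ$, with coordinate fibers $F_1,F_2$ and diagonal $\Delta$. To a real symmetric $2\times2$ matrix $(m_{ij})$ associate the divisor
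$$
(m_{11}+m_{12})F_1+(m_{22}+m_{12})F_2-m_{12}\Delta.
$$
Its self-intersection is $2\det(m_{ij})$. On an abelian surface big classes are ample. So this divisor is ample if the matrix is positive definite, and has volume zero otherwise. Let $w(a,x)$ be the volume associated to
$$
\begin{pmatrix}a&x\\x&1-3x-2a\end{pmatrix}.
$$
The linear part of this matrix is positive definite at $(a,x)=(1,-3/2)$.

Put $\xi=x/a$ and $Q(\xi)=(\xi+1)(\xi+2)$. For $x\ge0$ we have $w=2a(1-aQ(\xi))$ if $0<a<1/Q(\xi)$, and $w=0$ otherwise. Substituting $x=a\xi$ and integrating in $a$, we find that for bounded measurable $\phi$ and $i,j\in\NN$,
\begin{equation}\label{eqW}
\iint x_+\,w(a,x)\,a^ix^j\,\phi(\xi)\,da\,dx=\frac{2}{k(k+1)}\int_0^\infty\frac{\xi^{j+1}\phi(\xi)}{Q(\xi)^k}\,d\xi,\qquad k=i+j+4.
\end{equation}
Take $\phi=1$ and $i=j=0$. The residue of $\xi/Q^4$ at $-1$ is $30$, so $\int_0^\infty\xi Q^{-4}d\xi\in30\log2+\QQ$. Hence $\log2\in\mathcal E$.

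Let $B(\xi)=\rho^2(1-\rho)^2-1/30$, where $\rho$ is the distance from $\xi$ to the nearest integer. This is the fourth periodic Bernoulli function. Write $\Lambda(\theta)=\int_0^\infty B(\xi)\theta(\xi)\,d\xi$.

\begin{Lemma}\label{LemB}
Let $\theta\in\QQ(\xi)$ have poles only at $-1$ and $-2$. Suppose that $\theta(0)=0$ and that $\theta=O(\xi^{-16})$ at infinity. Then $\Lambda(\theta)\in\mathcal E$.
\end{Lemma}

\begin{proof}
Suppose that $a>0$ and that $b=t/a-\xi^2\ge1$. Integrating the formula of Lemma \ref{LemS} (1), and using $\rho^3+(1-\rho)^3=1-3\rho(1-\rho)$, gives
$$
a\int_{-\infty}^tV(a,x,y)\,dy=a^4\left(b^2-b+\tfrac3{10}-B(\xi)\right).
$$
Here $a^2b=at-x^2$ is a polynomial. On the set where $x_+w\ne0$ we have $1/a>Q(\xi)\ge\xi^2+1$, so the formula holds for all $t\ge1$. Integrate it over $1\le t\le2$. With $\chi(y)=(2-y)_+-(1-y)_+$, we obtain on this set
$$
a\int_{\RR}V(a,x,y)\chi(y)\,dy=g(a,x)-a^4B(\xi)
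$$
for a polynomial $g\in\QQ[a,x]$. For $i,j\in\NN$ let
$$
\Psi=x_+\,w(a,x)\,a^ix^j\left(6\,g(a,x)\,y_+(1-y)_+-a\,V(a,x,y)\,\chi(y)\right).
$$
This function has compact support, because $V=0$ when $a>0$ and $y\le0$. Theorem \ref{ThmInt} applies to it with $u_0=(1,-3/2,4)$, by Lemma \ref{LemS} (3). Integrating first in $y$,
$$
\int\Psi=\iint x_+\,w(a,x)\,a^{i+4}x^jB(\xi)\,da\,dx.
$$
By (\ref{eqW}), $\Lambda(\xi Q^{-k})$ and $\Lambda(\xi^2Q^{-k})$ lie in $\mathcal E$ for all $k\ge9$. Finally, $\theta/\xi=O(\xi^{-17})$ has poles only at the roots of $Q$. Expanding in powers of $Q$ writes it as a rational linear combination of the $Q^{-k}$ and $\xi Q^{-k}$ with $k\ge9$.
\end{proof}

We now prove Theorem \ref{ThmC}. The Euler--Maclaurin formula for the harmonic series gives
$$
\Lambda\left((\xi+1)^{-5}\right)=\frac12+\frac1{12}-\frac1{120}-\gamma.
$$
For $k\ge1$ let $\theta_k=(\xi+1)^{-k}-(\xi+2)^{-k}$. Since $B$ has period one,
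$$
\Lambda(\theta_k)=\int_0^1B(\xi)(\xi+1)^{-k}\,d\xi\in\QQ+\QQ\log2\subset\mathcal E.
$$
As $\theta_k\sim k\xi^{-k-1}$ at infinity, we can successively choose $q_4,\ldots,q_{14}\in\QQ$ so that
$$
\theta=(\xi+1)^{-5}-\sum_{k=4}^{15}q_k\theta_k
$$
is $O(\xi^{-16})$ for every value of $q_{15}$. Since $\theta_{15}(0)\ne0$, we can choose $q_{15}\in\QQ$ so that $\theta(0)=0$. By Lemma \ref{LemB}, $\Lambda(\theta)\in\mathcal E$, and therefore $\gamma\in\mathcal E$. The last statement of the theorem holds because periods form a $\QQ$-vector space.\qed

\medskip

It remains to prove Corollary \ref{CorD}. The proof of Theorem \ref{ThmInt} writes $\int\Psi$, effectively, as a rational linear combination of integrals (\ref{eqTerm}). Consider the tautological line bundle on
$$
\PP\Big(\OO_Y(D_0)\oplus\bigoplus_{j=1}^r\OO_Y(D_0+TA_j)\Big).
$$
The space of sections of its $k$-th power has dimension
$$
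\sum_{v\in\NN^r,\ |v|\le k}h^0(Y,kD_0+TvA).
$$
By (\ref{eqLim}), its volume is $(n+r)!/(n!\,T^r)$ times the integral (\ref{eqTerm}). Applying this to the function $\Psi$ of Section \ref{SecDio} gives the first statement. The second follows since $\gamma\in\mathcal E$.\qed

\begin{thebibliography}{99}
\bibitem{BKS} T. Bauer, A. K\"uronya and T. Szemberg, Zariski chambers, volumes, and stable base loci, J. Reine Angew. Math. 576 (2004).
\bibitem{C1} S. D. Cutkosky, Zariski decomposition of divisors on algebraic varieties, Duke Math. J. 53 (1986).
\bibitem{C2} S. D. Cutkosky, Asymptotic multiplicities of graded families of ideals and linear series, Adv. Math. 264 (2014).
\bibitem{C3} S. D. Cutkosky, Limits of Amao multiplicities and epsilon multiplicity, arXiv:2608.12238.
\bibitem{CHST} S. D. Cutkosky, H. T. H\`a, H. Srinivasan and E. Theodorescu, Asymptotic behavior of the length of local cohomology, Canad. J. Math. 57 (2005).
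\bibitem{CS} S. D. Cutkosky and P. Sarkar, Epsilon multiplicity and analytic spread of filtrations, arXiv preprint, 2023.
\bibitem{DM} H. Dao and J. Monta\~no, Length of local cohomology of powers of ideals, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{DT} S. Das and H. L. Truong, Density functions for filtrations of graded ideals, arXiv:2609.18335.
\bibitem{HPV} J. Herzog, T. J. Puthenpurakal and J. K. Verma, Hilbert polynomials and powers of ideals, Math. Proc. Cambridge Philos. Soc. 145 (2008).
\bibitem{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.
\bibitem{JMV} J. Jeffries, J. Monta\~no and M. Varbaro, Multiplicities of classical varieties, Proc. London Math. Soc. 110 (2015).
\bibitem{KZ} M. Kontsevich and D. Zagier, Periods, in Mathematics Unlimited: 2001 and Beyond, Springer, 2001.
\bibitem{KLM} A. K\"uronya, V. Lozovanu and C. Maclean, Volume functions of linear series, Math. Ann. 356 (2013).
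\bibitem{La} R. Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.
\bibitem{Ma} Yu. Matiyasevich, Hilbert's Tenth Problem, MIT Press, 1993.
\bibitem{Po} B. Poonen, Undecidable problems: a sampler, in Interpreting G\"odel, Cambridge University Press, 2014.
\bibitem{Sa} P. Sarkar, Epsilon multiplicity, multiplicity=volume formula and analytic spread of family of ideals, arXiv:2605.03814.
\bibitem{UV} B. Ulrich and J. Validashti, Numerical criteria for integral dependence, Math. Proc. Cambridge Philos. Soc. 151 (2011).
\bibitem{V} W. V. Vasconcelos, Computational Methods in Commutative Algebra and Algebraic Geometry, Springer, 1998.
\end{thebibliography}

\end{document}
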